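\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Stable pairs and $\mathbb{P}^2$]{A short proof of Toda's stable pair formulas on Calabi-Yau threefolds containing $\mathbb{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\wW}{\mathcal{W}}
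\newcommand{\yY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\HH}{\widehat{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DT}{DT}

\begin{document}

\begin{abstract}
For a Calabi-Yau 3-fold containing a projective plane, Toda expressed the stable pair invariants of the derived equivalent orbifold through those of the 3-fold and the generalized Donaldson-Thomas invariants of local $\PP^2$. He also found relations induced by the Seidel-Thomas twist. We prove both formulas, with their explicit coefficients, by comparing two torsion pairs in one abelian category. The proof uses neither stability conditions on the derived category nor a general wall-crossing theorem.
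\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The stable pair invariants of Pandharipande-Thomas~\cite{PT} count complexes, so one can ask what a derived equivalence does to them. Toda~\cite{Tod} answered this for the McKay equivalence attached to a plane in a Calabi-Yau 3-fold, and for the spherical twist along that plane. He obtained his formulas by following a path of weak stability conditions from the large volume limit to the orbifold point. The purpose of this paper is to show that the two ends of the path can be compared directly.

\subsection{Main result}
Let $X$ be a smooth projective Calabi-Yau 3-fold with a divisor $D\cong\PP^2$. Contracting $D$ produces a singularity of type $\frac13(1,1,1)$, and we write $\yY$ for the corresponding orbifold. Let $\DT(r,c,m)\in\QQ$ be the generalized Donaldson-Thomas (DT) invariants~\cite{JS} of $\omega_{\PP^2}$.

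\begin{thm}[Theorem~\ref{thm:main}, Theorem~\ref{thm:const}]\label{thm:intro}
\leavevmode
\begin{enumerate}
\item[(i)] Each stable pair invariant of $\yY$ equals the explicit polynomial \eqref{Sigma} in the stable pair invariants of $X$ and the numbers $\DT(r,c,m)$.
\item[(ii)] If a line bundle $\lL$ on $X$ restricts to $\oO_D(1)$, then the autoequivalence $\mathrm{ST}_{\oO_D}\circ(\otimes\lL)$ imposes the explicit relations \eqref{const} on these invariants.
\end{enumerate}
\end{thm}

These are Theorems~5.11 and~5.20 of~\cite{Tod}, with one coefficient of the latter corrected (Remark~\ref{rmk:typo}). They were stated there under a conjecture on the local structure of moduli stacks, which was later proved in~\cite{TodH}.

Apart from standard facts on sheaves and moduli spaces, we quote two results. One is the McKay equivalence. The other is the integration map on the Hall algebra (Theorem~\ref{thm:JS}), through which generalized DT invariants are defined. Both are also used in~\cite{Tod}. No lemma of~\cite{Tod} is assumed.

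\subsection{Related works}
The only earlier proof we know is that of~\cite{Tod}, completed by~\cite{TodH}. It builds weak stability conditions from the Bridgeland stability conditions of Bayer-Macr\`i~\cite{BM}. It then needs boundedness and openness of semistable objects, finiteness of walls, a description of both limits, the duality $\DT(r,c,m)=\DT(r,-c,m)$, and the Joyce-Song wall-crossing theorem. None of these steps occurs below. We do take from~\cite{Tod} the tilt at slope $-1/2$, the functions $\hc$ and $\hm$, conjugation by zero dimensional sheaves, and the idea of obtaining (ii) from a twisted form of (i).

Torsion pairs were used in place of stability conditions by Bridgeland~\cite{Bri} and Toda~\cite{TodH}. The works closest to ours in method are those of Beentjes-Calabrese-Rennemo~\cite{BCR} on hard Lefschetz orbifolds and Buelles-Moreira~\cite{BuM} on ruled divisors. Proposition~\ref{prop:filt} says that both kinds of stable pairs are pairs for a torsion pair, in the sense of~\cite{BCR}.

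The combinatorial lemmas are known, and we include short proofs. Lemma~\ref{lem:inv} is a case of the inversion of Reineke~\cite{Rei} and Joyce~\cite{Joy4}, which we carry out by the recursion of Atkinson~\cite{Atk}. Lemmas~\ref{lem:Lie} and~\ref{lem:tree} are due to Joyce~\cite{Joy2}, \cite{Joy4}. For the latter we use Mayer's expansion in connected graphs.

\subsection{Ideas behind the proof of Theorem~\ref{thm:intro}}
In a tilt of $\Coh(X)$, let $\bB$ consist of the objects supported on $D$, and let $\sS$ consist of those which are stable pairs away from $D$. One truncation argument, valid for $V=X$ and for $V=\yY$, gives Hall algebra identities
\[
1_{\bB}=1_{\bB_V^+}\ast 1_{\bB_V^-},\qquad
1_{\sS}=1_{\bB_V^+}\ast 1_{\pP_V}\ast 1_{\bB_V^-}.
\]
Here $\pP_V$ is the set of stable pairs on $V$, twisted by line bundles. For $V=X$ the outer factors are built from semistable sheaves. For $V=\yY$ a linear function $\hm$ is positive on $\bB_{\yY}^+$ and negative on $\bB_{\yY}^-$. Hence $1_{\bB}$ determines these two factors, and we can solve for $1_{\pP_{\yY}}$. The solution is a finite sum by the Bogomolov inequality, and its integral is Toda's formula.

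\subsection{Plan of the paper}
Sections~\ref{sec:der} and~\ref{sec:inv} set up the equivalences and the invariants. Section~\ref{sec:tor} constructs the two decompositions. Section~\ref{sec:comp} compares them and proves Theorem~\ref{thm:intro}.

\subsection{Notation and convention}
We work over $\mathbb{C}$ and write $D^b(V)$ for $D^b\Coh(V)$. Supports are set theoretic, $\hH^j$ is the $j$-th cohomology sheaf, and $\langle-\rangle$ is extension closure. Constructible sets of objects are always taken to be of finite type. Numbers of statements in~\cite{Tod} refer to the arXiv version.

\section{Derived equivalences attached to $\PP^2$}\label{sec:der}

\subsection{Chern characters}
Let $X$ be a smooth projective 3-fold with $K_X=0$ and $H^1(\oO_X)=0$. Let $i\colon\PP^2\hookrightarrow X$ be an embedding with image $D$, and let $l$ be the class of a line in $D$. Then $D\cdot l=-3$ and $D^2=-3l$. If $G\in D^b(\PP^2)$ has Chern character $(r,c,m)$, then $i_*G$ has Chern character
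\[
i_\sharp(r,c,m)=\left(0,\ rD,\ \left(\tfrac32r+c\right)l,\ \tfrac32r+\tfrac32c+m\right).
\]
Let $\dD\subset D^b(X)$ consist of the objects supported on $D$. We say that $E\in\dD$ has \emph{class} $\alpha=(r,c,m)$ if $\ch(E)=-i_\sharp\alpha$. Thus $i_*G[-1]$ has class $\ch(G)$. We put
\[
\hc=c+\frac r2,\qquad \hm=m+\frac c2+\frac r8,
\]
and regard these as additive functions of $E$. Note that $c^2-2rm=\hc^{\,2}-2r\hm$.

\subsection{McKay equivalence}
Let $X\to Y$ be the projective contraction of $D$, and let $\yY$ be the associated smooth Deligne-Mumford stack. It has one stacky point $o\cong B\mu_3$. We put
\[
X^\circ=X\setminus D=\yY\setminus o.
\]
Let $q\colon\wW\to\yY$ be the blow-up of $o$, with exceptional divisor $\eE=\PP^2\times B\mu_3$. Its coarse moduli map is $p\colon\wW\to X$. By~\cite{BKR} and~\cite[Theorem~4.2]{Kaw}, the functor
\[
\Phi=p_*\mathbf{L}q^*\colon D^b(\yY)\to D^b(X)
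\]
is an equivalence. It is the identity over $X^\circ$, and $\Phi(\oO_\yY)=\oO_X$.

Let $\rho$ be the character by which $\mu_3$ acts on the cotangent space $\mathfrak m/\mathfrak m^2$ at $o$. The simple sheaves supported at $o$ are $S_j=\oO_o\otimes\rho^{-j}$ for $j=0,1,2$.

\begin{lem}\label{lem:simple}
The objects $T_j=\Phi(S_j)$ are
\[
T_0=\oO_D,\qquad T_1=\Omega_D(1)[1],\qquad T_2=\oO_D(-1)[2].
\]
The values of $\hm$ on $T_0[-1]$, $T_1[-1]$, $T_2[-1]$ are $\frac18$, $\frac34$, $\frac18$.
\end{lem}
\begin{proof}
By the Koszul complex, $\hH^{-a}(\mathbf Lq^*\oO_o)$ is the $a$-th exterior power of the kernel of $\mathfrak m/\mathfrak m^2\otimes\oO_\eE\to\oO_\eE(-\eE)$. This is $\Omega^a_{\PP^2}(a)\boxtimes\rho^a$. Twisting by $\rho^{-j}$ and taking invariants leaves $\Omega_D^j(j)[j]$. The three classes are $(1,0,0)$, $(-2,1,\frac12)$ and $(1,-1,\frac12)$.
\end{proof}

\subsection{The spherical twist}\label{subsec:ST}
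For a line bundle $L$ on $X$, let $L^\dag$ be the unique line bundle on $\yY$ extending $L|_{X^\circ}$. Suppose that $\lL|_D\cong\oO_D(1)$, and put $\lambda=c_1(\lL)$. The composition of $\otimes\lL$ with the twist $\mathrm{ST}_{\oO_D}$ of~\cite{ST} acts on even cohomology by the automorphism
\[
\Theta_\sharp(v)=e^\lambda v-\chi(\oO_D,e^\lambda v)\ch(\oO_D).
\]
Here $\chi$ is the Euler pairing, which is antisymmetric. We have $\Theta_\sharp(1)=e^\lambda$, because $\chi(\oO_{\PP^2}(-1))=0$.

\begin{lem}\label{lem:twist}
For $G\in D^b(\yY)$ we have $\ch\Phi(\lL^\dag\otimes G)=\Theta_\sharp\ch\Phi(G)$.
\end{lem}
\begin{proof}
The bundles $q^*\lL^\dag$ and $p^*\lL$ agree off $\eE$. Comparing degrees on $\PP^2$ gives $q^*\lL^\dag(-\eE)\cong p^*\lL$. So $G'=\lL^\dag\otimes G$ fits into a triangle
\[
\lL\otimes\Phi(G)\to\Phi(G')\to(G'|^{\mathbf L}_o)^{\mu_3}\otimes\oO_D.
\]
Hence $[\Phi(G')]=[\lL\otimes\Phi(G)]+a[\oO_D]$, where
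\[
a=\chi(G',S_0)=\chi(\Phi(G'),\oO_D)=-\chi(\oO_D,\lL\otimes\Phi(G)).
\]
The last equality uses $\chi(\oO_D,\oO_D)=0$.
\end{proof}

\section{Stable pairs and sheaves on local $\PP^2$}\label{sec:inv}

\subsection{Stable pair invariants}
A \emph{stable pair} on $V=X$, $\yY$ or $X^\circ$ is a complex $(\oO_V\to F)$ in degrees $0,1$, where $F$ is zero or pure of dimension one and the cokernel has finite support. On $X$ and on $\yY$, the pairs with fixed numerical class form an open subspace of finite type in the moduli space of simple complexes. See~\cite[Section~2]{PT} for $X$ and~\cite{BCR} for orbifolds.

Let $P_n(X,\beta)$ be the space of pairs on $X$ with $[F]=\beta\in H_2(X,\ZZ)$ and $\chi(F)=n$. Its Euler characteristic weighted by the Behrend function is denoted by $P_{n,\beta}(X)$. Likewise $P_\gamma(\yY)$ counts the pairs on $\yY$ for which $F$ has numerical class $\gamma$. Fixing $\gamma$ is the same as fixing $\ch(\Phi_*\gamma)$.

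\subsection{Tilting of $\Coh(X)$}
Fix an ample divisor $H$. For a two dimensional sheaf with Hilbert polynomial $a_2k^2/2+a_1k+a_0$, put $\mu=(H\cdot l)a_1/a_2-3/2$. For sheaves supported on $D$ with Chern character $i_\sharp(r,c,m)$, we have $\mu=c/r$. Gieseker stability orders such sheaves lexicographically by $(c/r,m/r)$ in dimension two, and by $m/c$ in dimension one. From now on ``semistable'' means Gieseker semistable.

\begin{lem}\label{lem:Bog}
Let $G$ be a semistable sheaf supported on $D$, with $\ch(G)=i_\sharp(r,c,m)$ and $r>0$. Then $c^2\ge 2rm$. If $\mu(G)=-1/2$, then $\hm(r,c,m)<0$.
\end{lem}
\begin{proof}
The map $G\to G(D)$ vanishes, since $G(D)$ is slope semistable of slope $\mu(G)-3$. So $G$ is a semistable sheaf on $\PP^2$, and the Bogomolov inequality applies. If $\mu(G)=-1/2$, then $H^0(G)=H^2(G)=0$, and so $0\ge\chi(G)=\hm(r,c,m)+3r/8$.
\end{proof}

Let $\tT$ be the extension closure of the sheaves of dimension at most one and the semistable two dimensional sheaves with $\mu>-1/2$. Let $\fF$ be that of the torsion free sheaves and the semistable two dimensional sheaves with $\mu\le-1/2$. Harder-Narasimhan (HN) filtrations show that $(\tT,\fF)$ is a torsion pair. Hence
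\[
\aA=\langle\fF,\tT[-1]\rangle,\qquad \bB=\aA\cap\dD
\]
are hearts of bounded t-structures on $D^b(X)$ and $\dD$. Membership of $\tT$ or $\fF$ is open in flat families, by the finiteness of HN types in a bounded family and the properness of Quot schemes. So the objects of $\aA$ form an open substack of the stack of complexes~\cite[Appendix~A]{AB}.

\subsection{The integration map}
Let $H(\aA)$ be Joyce's Hall algebra~\cite{Joy2}. It is spanned by finite type stacks mapping to the stack of objects of $\aA$, modulo the scissor relation, and it is graded by the Chern character. The product $h\ast h'$ parametrizes extensions with subobject from $h$ and quotient from $h'$.

A constructible set $W$ defines an element $1_W$, and each $h\in H(\aA)$ has a restriction $h|_W$. If two terms of a short exact sequence range over constructible sets, then so does the third. Let $W$ be the set of objects having a filtration with successive factors in constructible sets $W_1,\dots,W_k$. If that filtration is always unique, then $1_W=1_{W_1}\ast\dots\ast1_{W_k}$.

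Let $\cC$ be the category of semistable sheaves supported on $D$ with a given reduced Hilbert polynomial, shifted so as to lie in $\aA$. We write $\epsilon^{\rm G}_\alpha$ for the component of class $\alpha$ of the formal series $\log1_\cC$. If there is no such object of class $\alpha$, we put $\epsilon^{\rm G}_\alpha=0$.

Let $\DT(\alpha)$ be the generalized DT invariant of compactly supported semistable sheaves on $\omega_{\PP^2}$ whose direct image on $\PP^2$ has Chern character $\alpha$. As in~\cite{Tod}, we extend it by $\DT(-\alpha)=\DT(\alpha)$, and by zero if neither $\pm\alpha$ is the Chern character of a sheaf.

Finally, let $C(X)$ be the Lie algebra with a basis $c_v$ indexed by Chern characters, and with bracket
\[
[c_v,c_{v'}]=(-1)^{\chi(v,v')}\chi(v,v')\,c_{v+v'}.
\]

\begin{thm}[Joyce, Joyce-Song, Toda]\label{thm:JS}
There are a graded Lie subalgebra $H^{\rm Lie}\subset H(\aA)$ and a graded Lie algebra homomorphism $\Pi\colon H^{\rm Lie}\to C(X)$ with the following properties.
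\begin{enumerate}
\item[(i)] Let $W$ be a finite type open set of simple objects with Chern character $v$. Then $1_W\in H^{\rm Lie}$ and $\Pi(1_W)=-Nc_v$, where $N$ is the Behrend weighted Euler characteristic of its coarse moduli space.
\item[(ii)] Each $\epsilon^{\rm G}_\alpha$ lies in $H^{\rm Lie}$. If $\alpha=(r,c,m)$ with $(r,c)\ne(0,0)$, then $\Pi(\epsilon^{\rm G}_\alpha)=-\DT(\alpha)c_{-i_\sharp\alpha}$.
\end{enumerate}
\end{thm}

Here $H^{\rm Lie}$ is the algebra of virtual indecomposables~\cite{Joy2}, and $\Pi$ is the map of~\cite[Section~5.3]{JS}. It rests on the Behrend function identities, which hold for every heart by~\cite[Theorem~2.6]{TodH}. The first claim in (ii) is \cite[Theorem~8.7]{Joy3} for $\Coh(X)$, restricted to sheaves supported on $D$. The second is the definition of $\DT(\alpha)$. Indeed a pure sheaf on $X$ with Chern character $\pm i_\sharp\alpha$ is supported on $D$, and $D$ has the same formal neighborhood in $X$ as in $\omega_{\PP^2}$.

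\section{Two torsion pairs}\label{sec:tor}

We fix a line bundle $L$ on $X$ and write $L|_D\cong\oO_D(d)$. Throughout, $V$ is $X$ or $\yY$. We identify $D^b(\yY)$ with $D^b(X)$ by $\Phi$, so that in both cases $\dD$ consists of the objects vanishing on $X^\circ$.

\subsection{Truncation to stable pairs}
Let $\pP_V$ be the set of objects $M\otimes(\oO_V\to F)$, where $(\oO_V\to F)$ is a stable pair and $M$ is a line bundle extending $L|_{X^\circ}$. On $\yY$ we have $M=L^\dag$. On $X$ we have $M=L(rD)$ for a unique $r\in\ZZ$. We define
\[
\sS=\{E\in\aA : L^{-1}\otimes E|_{X^\circ}\text{ is isomorphic to a stable pair on }X^\circ\}.
\]
Taking cohomology sheaves on $V$, we also define
\begin{align*}
\dD_V^+&=\{E\in\dD:\hH^{>1}(E)=0,\ \hH^1(E)\text{ has finite support}\},\\
\dD_V^-&=\{E\in\dD:\hH^{<1}(E)=0,\ \hH^1(E)\text{ has no zero dimensional subsheaf}\}.
\end{align*}
These are the two halves of the t-structure obtained by truncating at the maximal zero dimensional subsheaf of $\hH^1$. In particular $\dD_V^-$ is the right orthogonal of $\dD_V^+$ in $\dD$, and $\dD_V^+$ is the left orthogonal of $\dD_V^-$.

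\begin{lem}\label{lem:trunc}
We have $\Hom(\dD_V^+,\pP_V)=\Hom(\pP_V,\dD_V^-)=0$. Each $E\in\sS$ fits into triangles
\begin{equation}\label{tri}
E'\to E\to E_-,\qquad E_+\to E'\to I
\end{equation}
with $E_\pm\in\dD_V^\pm$ and $I\in\pP_V$.
\end{lem}
\begin{proof}
We work on $V$. For a zero dimensional sheaf $Q$ and a line bundle $M$, we have $\Ext^{\le2}(Q,M)=0$. Hence for any map $M\to G$ of sheaves,
\begin{equation}\label{points}
\Hom(Q[-1],(M\to G))=\Hom(Q,G).
\end{equation}
An object of $\pP_V$ has torsion free $\hH^0$ and zero dimensional $\hH^1$. Together with \eqref{points} and purity, this gives the two vanishings.

Let $E\in\sS$. Truncating at the maximal zero dimensional subsheaf $Q$ of $\hH^1(E)$ gives the first triangle. Next truncate $E'$ at the torsion subsheaf of $\hH^0$. This gives a map $E'\to E''$ with fiber in $\dD_V^+$. The only cohomology sheaves of $E''$ are a torsion free sheaf $\hH^0$ of rank one and $\hH^1=Q$.

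The double dual $M$ of $\hH^0(E'')$ is a line bundle extending $L|_{X^\circ}$. Since $\Ext^2(Q,M)=0$, the inclusion $\hH^0(E'')\to M$ extends to $E''\to M$. Its cone $G$ is a sheaf of dimension at most one, and $M\to G$ has cokernel $Q$. Let $G_0\subset G$ be the maximal zero dimensional subsheaf. Since $E''|_{X^\circ}=E|_{X^\circ}$, equation \eqref{points} shows that $G_0$ vanishes on $X^\circ$. So $I=(M\to G/G_0)$ lies in $\pP_V$, and $E''\to I$ has fiber $G_0[-1]\in\dD_V^+$. The fiber $E_+$ of $E'\to I$ therefore lies in $\dD_V^+$.
\end{proof}

\subsection{Filtrations in $\aA$}
We put $\bB_V^\pm=\bB\cap\dD_V^\pm$.

\begin{prop}\label{prop:filt}
The pair $(\bB_V^+,\bB_V^-)$ is a torsion pair of $\bB$, and $\pP_V\subset\aA$. An object of $\aA$ lies in $\sS$ if and only if it has a filtration with successive factors in $\bB_V^+$, $\pP_V$, $\bB_V^-$. This filtration is unique.
\end{prop}
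\begin{proof}
Let $(\dD^{\le0},\dD^{\ge0})$ be the t-structure on $\dD$ with heart $\bB$. We claim that
\begin{equation}\label{nest}
\dD^{\le-1}\subset\dD_V^+\subset\dD^{\le0},\qquad
\dD^{\ge1}\subset\dD_V^-\subset\dD^{\ge0}.
\end{equation}
By taking orthogonals, it suffices to prove the second inclusion in each chain. For $V=X$ these follow from the definition of $\aA$. For $V=\yY$, the category $\dD_\yY^+$ is the extension closure of the $T_j[k]$ with $k\ge-1$, and $\dD_\yY^-$ is that of the $T_j[k]$ with $k\le-2$. By Lemma~\ref{lem:simple}, the objects $T_0[-1]$, $T_1[-1]$, $T_2[-2]$ lie in $\bB$. This proves \eqref{nest}.

Let $I\in\pP_V$, viewed on $X$. Over $X^\circ$ it has only a torsion free $\hH^0$ and a zero dimensional $\hH^1$. So its truncations $\tau_{\le-1}I$ and $\tau_{\ge1}I$ with respect to $\aA$ lie in $\dD$. By \eqref{nest} and Lemma~\ref{lem:trunc}, the maps $\tau_{\le-1}I\to I\to\tau_{\ge1}I$ are both zero. Hence $I\in\aA$.

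Consider a triangle whose middle term lies in $\aA$, whose first term has $\aA$-cohomology in degrees $\le0$, and whose last term has $\aA$-cohomology in degrees $\ge0$. By the long exact sequence, it is a short exact sequence in $\aA$. By \eqref{nest}, this applies to the $(\dD_V^+,\dD_V^-)$-truncation of an object of $\bB$, and in turn to the two triangles \eqref{tri}. We obtain the torsion pair and the filtration. Uniqueness follows from the vanishing of Homs. Conversely, an object with such a filtration agrees with its middle factor on $X^\circ$, so it lies in $\sS$.
\end{proof}

By \eqref{nest}, an object of $\bB$ has cohomology sheaves on $\yY$ only in degrees $1$ and $2$. So $\bB_\yY^+$ and $\bB_\yY^-$ consist of sheaves supported at $o$, placed in degree $1$ and $2$ respectively. Lemma~\ref{lem:simple} gives
\begin{equation}\label{sign}
\pm8\,\hm(E)\ge\operatorname{length}(E)\qquad\text{for }E\in\bB_\yY^\pm.
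\end{equation}
In particular, the objects of $\bB_\yY^\pm$ with $|\hm|\le N$ form a constructible set.

\subsection{Completion of the Hall algebra}
The sets $\bB$ and $\sS$ are unbounded even for a fixed Chern character, so we need infinite sums. Let $\HH$ be the inverse limit of the spaces $H(\aA)|_W$, over all constructible $W\subset\bB\cup\sS$. A family in $\HH$ is \emph{summable} if on each $W$ almost all its members vanish.

An irreducible complex variety is not a countable union of proper closed subsets. By noetherian induction, any countable cover of a constructible set by constructible sets has a finite subcover. Therefore, for any countable partition of $\sS$ into constructible sets $W_j$, the family $(1_{W_j})$ is summable. Its sum $1_\sS$ does not depend on the partition. The same holds for $\bB$.

Let $\HH_+$ and $\HH_-$ consist of the elements of $\HH$ supported on the objects of $\bB$ with $\hm>0$ and with $\hm\le0$ respectively. Let $\pi_\pm\colon\HH\to\HH_\pm$ be the restrictions.

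\begin{lem}\label{lem:cont}
The Hall product extends to continuous products $\HH_+\times\HH\to\HH$ and $\HH\times\HH_-\to\HH$. In particular these are associative and distribute over summable families.
\end{lem}
\begin{proof}
For $E\in\bB\cup\sS$, let $E_\pm\in\bB_\yY^\pm$ be its outer factors for $V=\yY$. Fixing the Chern characters of all the factors gives a countable partition of $\bB\cup\sS$ into constructible sets. A constructible set $W\subset\bB\cup\sS$ meets finitely many of them. So there is $N$ such that $|\hm(E_\pm)|\le N$ for all $E\in W$.

Let $0\to E'\to E\to E''\to0$ be exact, with $E\in W$. Suppose that $E'\in\bB$ and $\hm(E')>0$. Then $E'_+\subset E_+$ with quotient in $\bB_\yY^+$, so
\[
0\le-\hm(E'_-)\le\hm(E'_+)\le\hm(E_+)\le N.
\]
Suppose instead that $E''\in\bB$ and $\hm(E'')\le0$. Then $E_-$ surjects onto $E''_-$ with kernel in $\bB_\yY^-$, so
\[
0\le\hm(E''_+)\le-\hm(E''_-)\le-\hm(E_-)\le N.
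\]
In either case \eqref{sign} confines one end of the sequence to a constructible set. Hence both ends lie in a constructible set $W'\subset\bB\cup\sS$ depending only on $W$. So $(h\ast h')|_W$ depends only on $h|_{W'}$ and $h'|_{W'}$.
\end{proof}

Proposition~\ref{prop:filt} for $V=\yY$ now gives the following identities in $\HH$:
\begin{equation}\label{Yside}
1_\bB=1_{\bB_\yY^+}\ast1_{\bB_\yY^-},\qquad
1_\sS=1_{\bB_\yY^+}\ast1_{\pP_\yY}\ast1_{\bB_\yY^-}.
\end{equation}

\section{Comparison of the invariants}\label{sec:comp}

\subsection{Words and their coefficients}
We use two kinds of \emph{letters} $v$. Each has a Chern character, a phase $\phi(v)$ and an invariant $\DT(v)$.
\begin{itemize}
\item A \emph{sheaf letter} is $v=(r,c,m)\in\ZZ^2\oplus\frac12\ZZ$ with $\hc>0$ and $c^2\ge2rm$. We put $\ch(v)=-i_\sharp v$ and $\phi(v)=(-r/\hc,\ \hm/\hc)$. The number $\DT(v)$ was defined above.
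\item A \emph{pair letter} is $v=(r,\beta,n)$ with $r\in\ZZ$ and $P_n(X,\beta)\neq\emptyset$. We put $\ch(v)=e^{rD+c_1(L)}(1,0,-\beta,-n)$, $\phi(v)=(0,\infty)$ and $\DT(v)=P_{n,\beta}(X)$.
\end{itemize}
Phases are ordered lexicographically. Two sheaf letters have the same phase if and only if they are proportional, and then their sum is a sheaf letter.

A word $w=(v_1,\dots,v_k)$ is \emph{decreasing} if its phases strictly decrease. It is a \emph{pair word} if it contains exactly one pair letter. We denote that letter by $v_e=(r,\beta,n)$ and the others by $v_j=(r_j,c_j,m_j)$. We put $\ch(w)=\sum_j\ch(v_j)$.

\begin{defi}\label{def:U}
Let $w$ be a pair word. For $1\le j<k$, define $d_j,u_j\in\{0,1\}$ by
\begin{align*}
d_j=1&\iff\phi(v_j)>\phi(v_{j+1}),\\
u_j=1&\iff
\begin{cases}
\hm_1+\dots+\hm_j>0&\text{if }j<e,\\
\hm_{j+1}+\dots+\hm_k\le0&\text{if }j\ge e.
\end{cases}
\end{align*}
We put
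\[
S(w)=\prod_{j=1}^{k-1}(d_j-u_j),\qquad
U(w)=\sum\frac{S(w^\dag)}{k_1!\cdots k_s!}.
\]
The sum is over the ways of cutting $w$ into consecutive blocks, each of constant phase. The $k_b$ are the lengths of the blocks, and $w^\dag$ is obtained by adding up the letters in each block.
\end{defi}

This $U(w)$ is the coefficient of \cite[Definition~5.8]{Tod}, where each $d_j-u_j$ is written as half the difference of two signs.

\begin{lem}\label{lem:finite}
Only finitely many pair words with given Chern character have $S(w)\ne0$. The same holds for $U(w)$.
\end{lem}
\begin{proof}
The second claim follows from the first, since a sheaf letter is a sum of proportional ones in finitely many ways. So suppose that $S(w)\ne0$, that is, $d_j\ne u_j$ for all $j$.

Up to a term depending only on $L$, the class $-\ch_2(w)-\frac13D\ch_1(w)$ equals
\[
\beta+\Big(\tfrac32r^2+(1-d)r+\sum_{j\ne e}\hc_j\Big)l.
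\]
Here $\beta$ is effective or zero, and $\hc_j\ge\frac12$. Intersecting with $H$ leaves finitely many choices for $\beta$, $r$, $k$ and the $\hc_j$. We fix them. Then $\ch_1(w)$ determines $\sum_{j\ne e}r_j$.

Take $\phi_0<(0,\infty)$, and let $v_a,\dots,v_b$ be a maximal run of consecutive letters with phase $\le\phi_0$. If $a>1$, then $d_{a-1}=1$ and so $u_{a-1}=0$. If $b<k$, then $d_b=0$ and so $u_b=1$. On either side of $v_e$, this implies
\begin{equation}\label{run}
\hm_a+\dots+\hm_b>0.
\end{equation}

Suppose that some $r_j$ is positive, and let $\phi_0$ be the least phase in $w$. The letters of a run are then proportional, so \eqref{run} gives $\hm_a\ge\frac18$. From $2r_a\hm_a\le\hc_a^{\,2}$ we get $r_j/\hc_j\le r_a/\hc_a\le4\hc_a$ for all $j\ne e$. Thus in every case the $r_j$ are bounded above. Their sum is fixed, so we may fix them too. Then $\ch_3(w)$ determines $n+\sum_{j\ne e}\hm_j$.

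Now take $\phi_0=(0,0)$. The letters with phase $\le\phi_0$ satisfy $\hm_j\le\hc_j^{\,2}/2$, and the sum of their $\hm_j$ is nonnegative by \eqref{run}. The other sheaf letters satisfy $\hm_j\ge-\hc_j^{\,2}/2$. So all the $\hm_j$ are bounded below. So is $n$, because $P_n(X,\beta)$ is empty for $n\ll0$. As the sum of these numbers is fixed, finitely many choices remain.
\end{proof}

\subsection{The decomposition on $X$}
Suppose that an element $\epsilon_v$ of an algebra is given for each letter $v$. For a pair letter put $\delta_v=\epsilon_v$. For sheaf letters define $\delta_v$, with the same Chern character as $v$, by
\[
1+\sum_{\phi(v)=\phi}\delta_v=\exp\Big(\sum_{\phi(v)=\phi}\epsilon_v\Big).
\]
For a word $w$, let $\epsilon_w$ and $\delta_w$ be the products over its letters. We put
\begin{equation}\label{xy}
x=\sum_{\substack{w\text{ decreasing word}\\ \text{in sheaf letters}}}\delta_w,\qquad
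y=\sum_{\substack{w\text{ decreasing}\\ \text{pair word}}}\delta_w.
\end{equation}
The empty word contributes $1$ to $x$.

\begin{prop}\label{prop:Xside}
There are $z\in1+\HH_+$ and homogeneous elements $\epsilon_v\in H^{\rm Lie}$ of degree $\ch(v)$, supported on $\bB\cup\sS$, such that the families in \eqref{xy} are summable and
\[
\Pi(\epsilon_v)=-\DT(v)c_{\ch(v)},\qquad 1_\bB=z\ast x,\qquad 1_\sS=z\ast y.
\]
\end{prop}
\begin{proof}
A decreasing pair word consists of sheaf letters with $r<0$, then the pair letter, then sheaf letters with $r\ge0$. We match these three parts with $\bB_X^+$, $\pP_X$ and $\bB_X^-$. Note that phases give the Gieseker order among the sheaf letters with $r\ge0$, and also among those with $r<0$.

For a pair letter $v$, let $\epsilon_v=1_W$, where $W$ is the set of objects $L(rD)\otimes I$ with $I\in P_n(X,\beta)$.

The category $\bB_X^-$ consists of the objects $G[-1]$, where $G\in\tT$ is supported on $D$ and has no zero dimensional subsheaf. By Lemma~\ref{lem:Bog}, the classes of their HN factors are sheaf letters with $r\ge0$. For all such letters put $\epsilon_v=\epsilon_v^{\rm G}$. If $w$ is a decreasing word in them, then $\delta_w=1_W$ for the set $W\subset\bB_X^-$ of objects of HN type $w$.

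An object of $\bB_X^+$ has a subobject $\hH^0\in\fF$ and a zero dimensional quotient $\hH^1[-1]$, both supported on $D$. Let $t=1_\cC$, where $\cC$ is the shifted category of zero dimensional sheaves supported on $D$. Let $s_\mu$ be the product of the series $1_\cC$ of slope $\mu$, in decreasing Gieseker order. The HN filtration of $\hH^0$ gives
\[
1_{\bB_X^+}=s_{-1/2}\ast\prod_{\mu<-1/2}s_\mu\ast t
=z\ast\prod_{\mu<-1/2}(t^{-1}\ast s_\mu\ast t),\qquad z:=s_{-1/2}\ast t,
\]
with $\mu$ decreasing. The semistable classes occurring here are positive multiples of $(0,0,1)$, or satisfy $r<0$, $\hc\ge0$ and $\hm\ge-\hc^{\,2}/2$. A given class is a sum of such classes in finitely many ways. So these series have finitely many terms in each class. By Lemma~\ref{lem:Bog}, we have $z\in1+\HH_+$.

Fix $\mu<-1/2$. The sheaf letters with $r<0$ and $c/r=\mu$ are closed under addition, and under adding $(0,0,1)$. By the Baker-Campbell-Hausdorff formula and induction on $|r|$, there are unique elements $\epsilon_v$, indexed by these letters, such that
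\[
t^{-1}\ast s_\mu\ast t=\prod_{\phi\text{ decreasing}}\exp\Big(\sum_{\phi(v)=\phi}\epsilon_v\Big).
\]
Moreover $\epsilon_v-\epsilon_v^{\rm G}$ is a combination of iterated brackets of elements $\epsilon_\alpha^{\rm G}$, with $\alpha$ of slope $\mu$ or a multiple of $(0,0,1)$. The Euler pairing vanishes on the span of these classes, by \eqref{chi1} below. So $\epsilon_v\in H^{\rm Lie}$ and $\Pi(\epsilon_v)=\Pi(\epsilon_v^{\rm G})$, as required. Also $\epsilon_v$ is supported on $\bB_X^+$. We have shown that $1_{\bB_X^+}=z\ast\sum_w\delta_w$, summed over decreasing words in the letters with $r<0$.

Finally, partition $\sS$ by Proposition~\ref{prop:filt} for $V=X$, according to the class of the first factor, the pair letter of the second, and the HN type of the third. This is a countable partition into constructible sets. Each term of $y$ is supported on one part, and each part carries finitely many terms. So $y$ is summable. The terms of $z\ast y$ belonging to a part $W$ add up to $1_W$, and hence $z\ast y=1_\sS$. Omitting the second factor gives $z\ast x=1_\bB$.
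\end{proof}

\subsection{Inversion}

\begin{lem}\label{lem:inv}
Suppose that $x=A\ast B$, where $A\in1+\HH_+$ and $B$ is invertible in $\HH_-$. Then
\[
A^{-1}\ast y\ast B^{-1}=\sum_wS(w)\,\delta_w=\sum_wU(w)\,\epsilon_w,
\]
where the sums are over all pair words.
\end{lem}
\begin{proof}
The inverse of $A$ is a geometric series, which converges because $\hm\ge\frac18$ on the support of $A-1$. Put $\bar x=x-1$. Applying $\pi_+$ to $A^{-1}\ast x=B$, and $\pi_-$ to $x\ast B^{-1}=A$, gives
\[
A^{-1}=1-\pi_+(A^{-1}\ast\bar x),\qquad B^{-1}=1-\pi_-(\bar x\ast B^{-1}).
\]
We iterate these equations. The remainders tend to zero, since $\hc\ge0$ on $\bB$ and $\hc\ge\frac12$ on the support of $\bar x$. We find that $A^{-1}$ is the sum of $(-1)^s\delta_{w_1}\ast\dots\ast\delta_{w_s}$, over sequences of nonempty decreasing words in sheaf letters with $\hm(w_1\cdots w_b)>0$ for all $b$. The same formula gives $B^{-1}$, with the conditions $\hm(w_b\cdots w_s)\le0$.

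Therefore a term of $A^{-1}\ast y\ast B^{-1}$ is a pair word $w$ in which some of the $k-1$ gaps between letters are cut. The $j$-th gap may be left uncut exactly when $d_j=1$. It may be cut exactly when $u_j=1$, and each cut contributes a factor $-1$. So the coefficient of $\delta_w$ is $\prod_j(d_j-u_j)$. Expanding each $\delta_v$ in the $\epsilon_{v'}$ gives the second equality.
\end{proof}

In the next two lemmas, the $\epsilon_v$ are generators of a free associative algebra. Fix a pair word with $k$ letters, and let $R=\sum_wU(w)\epsilon_w$, summed over its distinct rearrangements.

\begin{lem}\label{lem:Lie}
The element $R$ is a Lie polynomial.
\end{lem}
\begin{proof}
Set $\epsilon_v=0$ for the letters not in the given word, and complete the algebra by word length. We have $x=x'x''$ and $y=x'\epsilon_{v_e}x''$, where $x'$ and $x''$ collect the letters with $r<0$ and $r\ge0$. Both are products of exponentials of Lie series.

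By the Baker-Campbell-Hausdorff formula and induction on length, we can write $x=AB$, where $\log A$ and $\log B$ are Lie series whose terms have $\hm>0$ and $\hm\le0$ respectively. The computation in Lemma~\ref{lem:inv} applies without change. Since $x''B^{-1}=x'^{-1}A$, it gives
\[
\sum_wU(w)\epsilon_w=A^{-1}x'\epsilon_{v_e}x''B^{-1}=g\,\epsilon_{v_e}\,g^{-1},\qquad g=A^{-1}x'.
\]
As $\log g$ is a Lie series, so is the right hand side. The element $R$ is one of its multihomogeneous components.
\end{proof}

Let $G(k)$ be the set of trees on $\{1,\dots,k\}$, with each edge $a\to b$ oriented so that $a<b$. For a word $w$, put $\chi_{ab}=\chi(\ch(v_a),\ch(v_b))$ and
\[
T(w)=\frac1{2^{k-1}}\sum_{G\in G(k)}\ \prod_{a\to b\text{ in }G}\chi_{ab}.
\]
From now on we omit the letters for which $\ch(v)$ is not the Chern character of an object, since their Hall algebra elements and invariants vanish. Thus the $\chi_{ab}$ are integers.

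\begin{lem}\label{lem:tree}
The Lie algebra homomorphism $\epsilon_v\mapsto c_{\ch(v)}$ sends $R$ to
\[
\sum_w(-1)^{\sum_{a<b}\chi_{ab}}\,U(w)\,T(w)\,c_{\ch(w)}.
\]
\end{lem}
\begin{proof}
Every ordering and bracketing of the letters produces the same sign $(-1)^{\sum_{a<b}\chi_{ab}}$, so we may drop the signs. Consider the associative algebra over $\QQ[[\hbar]]$ with $\xi_v\xi_{v'}=e^{\hbar\chi(v,v')/2}\xi_{v+v'}$. In it, $[\xi_v,\xi_{v'}]=(\hbar\chi(v,v')+O(\hbar^2))\xi_{v+v'}$. So the number we want is the coefficient of $\hbar^{k-1}$ in
\[
\sum_wU(w)\prod_{a<b}e^{\hbar\chi_{ab}/2}
=\sum_wU(w)\sum_G\ \prod_{a\to b\text{ in }G}(e^{\hbar\chi_{ab}/2}-1),
\]
where $G$ runs over all simple graphs on $\{1,\dots,k\}$.

Let $\kappa$ be the linear map which sends $\epsilon_w$ to the part of the inner sum given by connected graphs, with $\kappa(1)=0$. Let $\Delta^{(s)}$ be the $s$-fold coproduct for which the generators are primitive. It distributes the letters of a word among $s$ subwords in all ways. So the graphs with $s$ components contribute $\frac1{s!}\kappa^{\otimes s}(\Delta^{(s)}R)$. This is zero for $s\ge2$, because the Lie polynomial $R$ is primitive. A connected graph has at least $k-1$ edges, with equality only for trees. Hence the coefficient of $\hbar^{k-1}$ is $\sum_wU(w)T(w)$.
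\end{proof}

\subsection{The comparison formula}
For an even cohomology class $v$ on $X$, define
\begin{equation}\label{Sigma}
\Sigma_L(v)=\sum_{\ch(w)=v}(-1)^{k-1+\sum_{a<b}\chi_{ab}}\,U(w)\,T(w)
\prod_{j\ne e}\DT(r_j,c_j,m_j)\cdot P_{n,\beta}(X).
\end{equation}
The sum is over pair words, and it is finite by Lemma~\ref{lem:finite}. The condition $\ch(w)=v$ reads
\[
v=e^{rD+c_1(L)}(1,0,-\beta,-n)-\sum_{j\ne e}i_\sharp(r_j,c_j,m_j).
\]
By adjunction, $\chi(-i_\sharp\alpha,v')=\chi_{\PP^2}(i^*v',\alpha)$. We have $i^*i_\sharp\alpha=(1-e^{3h})\alpha$ and $i^*\ch(v_e)=e^{(d-3r)h}(1,0,-D\beta)$, where $h$ is the hyperplane class. So for $a,b\ne e$, Riemann-Roch on $\PP^2$ gives
\begin{align}
\label{chi1}\chi_{ab}&=3(r_ac_b-r_bc_a),\\
\label{chi2}\chi_{ae}&=m_a+\Big(3r-d+\frac32\Big)c_a+\Big(\frac{(3r-d+1)(3r-d+2)}2-D\beta\Big)r_a.
\end{align}

\begin{thm}\label{thm:main}
For every $L$ and $v$, the Behrend weighted count of the objects of $\pP_\yY$ with Chern character $v$ on $X$ equals $\Sigma_L(v)$. In particular, for every $\gamma$,
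\[
P_\gamma(\yY)=\Sigma_{\oO_X}(1-\ch(\Phi_*\gamma)).
\]
\end{thm}
\begin{proof}
Put $A=z^{-1}\ast1_{\bB_\yY^+}$ and $B=1_{\bB_\yY^-}$. By \eqref{sign}, we have $A\in1+\HH_+$, and $B$ is invertible in $\HH_-$ by a geometric series. Comparing \eqref{Yside} with Proposition~\ref{prop:Xside} gives
\[
x=A\ast B,\qquad y=A\ast1_{\pP_\yY}\ast B.
\]
By Lemma~\ref{lem:inv}, we obtain
\[
1_{\pP_\yY}=\sum_wU(w)\,\epsilon_w.
\]
Take the part with Chern character $v$. On the left it is of finite type. On the right it is a finite sum by Lemma~\ref{lem:finite}. So the equality holds in $H(\aA)$. By Lemma~\ref{lem:Lie}, the right hand side is a Lie polynomial in elements of $H^{\rm Lie}$. Applying $-\Pi$, and using Theorem~\ref{thm:JS}~(i), Proposition~\ref{prop:Xside} and Lemma~\ref{lem:tree}, gives \eqref{Sigma}.
\end{proof}

For $L=\oO_X$, equations \eqref{chi1} and \eqref{chi2} show that $U(w)T(w)$ is the function $f$ of \cite[Definition~5.10]{Tod}. So the formula above agrees term by term with \cite[Theorem~5.11]{Tod}.

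\begin{exam}
Let $\gamma=[S_0]$, so that $P_\gamma(\yY)=0$. There are three pair words. The single pair letter $(-1,0,0)$, which is the object $\oO_X(-D)$, contributes $1$. The other two are the orderings of the sheaf letter $(1,0,0)$ and the pair letter $(0,0,0)$. Each contributes $-\frac12$.
\end{exam}

\subsection{Relations from the spherical twist}
Let $\lL$ and $\Theta_\sharp$ be as in Subsection~\ref{subsec:ST}.

\begin{thm}\label{thm:const}
For every $u\in\QQ D\oplus H^4(X,\QQ)\oplus H^6(X,\QQ)$, we have
\begin{equation}\label{const}
\Sigma_{\oO_X}(1-u)=\Sigma_\lL(e^{c_1(\lL)}-\Theta_\sharp u).
\end{equation}
\end{thm}
\begin{proof}
Tensoring with $\lL^\dag$ is an isomorphism from the moduli space $\pP_\yY$ for $L=\oO_X$ to the one for $L=\lL$. By Lemma~\ref{lem:twist}, it matches the Chern character $1-u$ with $\Theta_\sharp(1-u)=e^{c_1(\lL)}-\Theta_\sharp u$. Now apply Theorem~\ref{thm:main} to both.
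\end{proof}

\begin{rmk}\label{rmk:typo}
This is \cite[Theorem~5.20]{Tod}, with $U(w)T(w)$ for $L=\lL$ in the role of the function $g$ there. For $d=1$, equation \eqref{chi2} reads
\[
\chi_{ae}=m_a+\tfrac12c_a+3rc_a-r_aD\beta+\tfrac32rr_a+\tfrac92r^2r_a.
\]
The arXiv version of~\cite{Tod} has $\frac92rr_a$ in place of $\frac32rr_a$, which affects $g$ and the accompanying sign. That $\frac32$ is correct can be seen from $\chi(\lL(D),\oO_D)=\chi(\oO_{\PP^2}(2))=6$.
\end{rmk}

\subsection{Unweighted invariants}
Behrend functions enter only through $\Pi$. We may replace $\Pi$ by Joyce's unweighted homomorphism~\cite{Joy2}, whose target has bracket $[c_v,c_{v'}]=\chi(v,v')c_{v+v'}$. The same proof then gives Theorems~\ref{thm:main} and~\ref{thm:const} for the topological Euler characteristics of the spaces of pairs. In \eqref{Sigma}, the sign is dropped and each $\DT(r,c,m)$ is replaced by its unweighted version.

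\end{document}
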